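# Stabilization of Three-Dimensional Collective Motion without Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unit-speed steered particles in three-dimensional space that measure the relative configurations of their neighbors and exchange no messages. We construct a feedback, identical for all particles, that stabilizes parallel formations and circular or helical formations of any prescribed radius and pitch. For every uniformly connected, directed, time-varying sensing graph and every initial state, convergence is exponential with probability one. The feedback uses a small memory and private random choices. For circular and helical formations we show that neither can simply be removed: no static $C^1$ law is even locally exponentially stabilizing for all such graphs, and no deterministic anonymous law converges from every initial state. On fixed undirected graphs, a smooth static law gives almost global exponential convergence.

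*Keywords:* Motion coordination; Multi-vehicle formations; Consensus on spheres; Switching graphs; Randomized control.

## 1 Introduction

Vehicles that travel at constant speed and can only steer keep their relative configurations constant in three ways: along parallel lines, around coaxial circles, or on coaxial helices [2]. Scardovi, Leonard and Sepulchre [1] reduced the stabilization of these *relative equilibria* to a consensus problem on twists, extending the planar theory of [3,4].

Their main result [1, Theorem 7] covers uniformly connected, directed, time-varying graphs. Each particle measures the relative configurations of its neighbors and also broadcasts three consensus vectors, that is, nine real numbers. The theorem states that the particles agree on a rotation vector, that the relative equilibria are asymptotically stable, and that the other limit sets are unstable. It gives neither the basin of attraction nor a rate, and the radius and pitch depend on the initial data. The extension to general Lie groups by Sarlette, Bonnabel and Sepulchre [5] also exchanges auxiliary variables.

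Without messages, even agreeing on a direction is delicate. Markdahl, Thunberg and Gonçalves [6] proved that the gradient protocol on the sphere converges almost globally on fixed, connected, undirected graphs. Sidorenko and Thunberg [7] recently showed that its discrete-time analogue can fail on strongly connected directed graphs. On the circle, Sarlette, Tuna, Blondel and Sepulchre [8] obtained global synchronization by choosing neighbors at random (see also [9]). Steered particles present a second obstacle, because the axis of a helix cannot be displaced instantaneously in every direction.

In the present paper we remove communication altogether. Our main result, Theorem 4, keeps the model and the class of graphs of [1]. It gives exponential convergence from **every** initial state, with probability one, to a formation of **prescribed** radius and pitch. The particles need no labels, no common frame, and no knowledge of the graph or of their number. Their angular rate exceeds the nominal one by an arbitrarily small amount. Unlike the law of [1], ours is randomized and has a switching input. If one number may be broadcast, the randomness can be dropped and convergence is almost global (Theorem 5).

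The design has two parts. To agree on a direction, each particle averages in a stereographic chart whose pole it draws at random. The use of chance to escape unwanted configurations comes from [8], although here no neighbor is selected or discarded. To agree on an axis, each particle inserts one straight segment in each revolution, as in the paths of Dubins [10]. Its axis then moves along exact line segments, which restores the convexity behind Euclidean consensus.

We also address the assertion, made without an impossibility proof in [1, Section 2], that static feedback is in general insufficient. For fixed undirected graphs a static law does suffice (Theorem 1). For switching directed graphs the assertion is true (Theorem 2).

Section 2 recalls the model, and Section 3 turns the problem into consensus on axes. Section 4 treats fixed undirected graphs. Section 5 introduces switching graphs and the two obstructions. Section 6 contains the main result, and Section 7 discusses its practical scope. Proofs are collected in the appendix.

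## 2 The model

As in [1,2], particle $k=1,\dots,N$ has a position $r_k\in\mathbb R^3$ and a frame $R_k=[x_k,y_k,z_k]\in SO(3)$, which obey

$$\dot r_k=x_k,\qquad \dot R_k=R_k\hat u_k .\tag{1}$$

Here $u_k\in\mathbb R^3$ is the control and $\hat u\,w=u\times w$. Equivalently, $g_k=(R_k,r_k)\in SE(3)$ satisfies $\dot g_k=g_k\hat\xi_k$ with $\xi_k=(e_1,u_k)$. We write $u_k^a=R_ku_k$ for the control in the spatial frame, and $\Pi_n=I-nn^T$ for a unit vector $n$.

Particle $k$ *senses* particle $j$ when it measures $g_k^{-1}g_j$. A law is *communication-free* if $u_k$ is computed from these measurements and from the internal state of particle $k$. It is *static* if there is no internal state.

The group is at a relative equilibrium when the spatial twists $(x_k+r_k\times u_k^a,\;u_k^a)$ coincide [1, Proposition 1].

## 3 Relative equilibria as consensus on axes

Fix a radius $\rho>0$ and an axial speed $\alpha\in(-1,1)$, and put

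$$\beta=\sqrt{1-\alpha^2},\qquad \Omega=\beta/\rho,\qquad u_0=\Omega(\alpha,0,\beta)^T,\qquad \xi_0=(e_1,u_0).$$

The control $u_0$ produces a helix of radius $\rho$ and pitch $\alpha/\Omega$, which is a circle when $\alpha=0$. Attach to each particle the quantities

$$n_k=\alpha x_k+\beta z_k,\qquad s_k=\beta x_k-\alpha z_k,\qquad c_k=r_k+\rho y_k .$$

The frame $(s_k,y_k,n_k)$ is right-handed. The *axis* of particle $k$ is the oriented line through $c_k$ with direction $n_k$.

Every control can be written uniquely as

$$u_k^a=\omega_kn_k+n_k\times\nu_k,\qquad \omega_k=\Omega-v_k/\rho,\tag{2}$$

with $\nu_k\perp n_k$ and $v_k\in\mathbb R$. Since $x_k=\alpha n_k+\beta s_k$ and $\dot y_k=-\omega_ks_k-\langle\nu_k,y_k\rangle n_k$, we get

$$\dot n_k=\nu_k,\qquad \dot c_k=(\alpha-\rho\langle\nu_k,y_k\rangle)\,n_k+v_ks_k .\tag{3}$$

Under $u_k=u_0$ the spatial twist is $(\alpha n_k+\Omega\,c_k\times n_k,\;\Omega n_k)$. Hence the set $E$ of configurations in which all axes coincide consists of relative equilibria with the prescribed radius and pitch. We measure disagreement by

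$$d_{kj}=\langle s_k,c_j-c_k\rangle+i\langle y_k,c_j-c_k\rangle\in\mathbb C,$$

$$D=\max_{j,k}|n_j-n_k|,\qquad \Delta=D+\max_{j,k}|d_{kj}| .$$

Thus $E=\{\Delta=0\}$. Both $d_{kj}$ and $R_k^Tn_j$ are functions of $g_k^{-1}g_j$.

Some of our controllers have a complex state $\zeta_k$. Let $\Delta^+=\Delta+\max_k|\zeta_k|$ for these, and $\Delta^+=\Delta$ otherwise.

**Definition 1.** A solution *converges exponentially to a formation* if there is $\bar g\in E$ such that $g_k(t)-\bar g_ke^{t\hat\xi_0}\to0$ exponentially for every $k$.

The set $E$ is *exponentially stable* if $\Delta^+(t)\le Ce^{-\lambda t}\Delta^+(0)$, with $\lambda>0$, whenever $\Delta^+(0)$ is small enough. It is *stable in probability* if $\sup_t\Delta^+(t)\to0$ in probability as $\Delta^+(0)\to0$. Both properties are required to hold uniformly when the distances $|c_j(0)-c_k(0)|$ are bounded.

Once the directions agree, what remains is a planar problem.

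**Proposition 1.** *Suppose that $|v_k|\le\beta$ and that, for some $\varepsilon,\lambda>0$,*

$$D(t)+\max_k|\nu_k(t)|\le\varepsilon e^{-\lambda t},\qquad t\ge0.\tag{4}$$

*Then there are functions $X_k(t)\in\mathbb C$ and $\theta_k(t)\in\mathbb R$ with*

$$\dot\theta_k=\omega_k,\qquad \dot X_k=v_ke^{i\theta_k},\qquad \big|d_{kj}-e^{-i\theta_k}(X_j-X_k)\big|\le C\varepsilon e^{-\lambda t/2}.\tag{5}$$

*The constant $C$ depends only on $\lambda$, $\rho$ and a bound on the $|c_j(0)-c_k(0)|$. If all $X_j-X_k$ and all $\int_t^\infty|v_k|$ tend to zero exponentially, the solution converges exponentially to a formation.*

## 4 Stabilization in the presence of fixed undirected sensing

Let $a_{kj}=a_{jk}\ge0$ be the weights of a connected graph. Consider the smooth static law

$$\nu_k=\sum_ja_{kj}\Pi_{n_k}n_j,\qquad v_k=\frac\beta2\tanh\Big(\sum_ja_{kj}\operatorname{Re}d_{kj}\Big).\tag{6}$$

The first term is the protocol of [6]. The second is a saturated form of the planar feedback on circle centers of [3,4]. By (3), the second does not affect the directions.

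**Theorem 1.** *Under (6) the set $E$ is exponentially stable, and almost every solution of (1) converges exponentially to a formation.*

In particular, the all-to-all problem solved in [1, Theorem 4] with exchanged variables can be solved with neither messages nor memory.

## 5 Switching graphs and two obstructions

Now let the weights $a_{kj}(t)\ge0$ be measurable and bounded, with $a_{kk}=0$. A positive weight $a_{kj}(t)$ means that $k$ senses $j$ at time $t$.

**Definition 2.** The graph is *uniformly connected* if there are $T,\delta>0$ with the following property. For every $t\ge0$, the digraph with an arc $j\to k$ whenever $\int_t^{t+T}a_{kj}\ge\delta$ has a *root*, that is, a node from which all others can be reached.

This is the hypothesis of Moreau's theorem [11], on which [1] relies, except that the root may depend on $t$. We need the following form of the classical results on consensus with delays [11,12].

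**Lemma 1.** *Let $b_{kj}(t)\ge0$ be measurable with $\sum_jb_{kj}\le\Gamma$, and let $L\in[0,\infty]$. Let $Y_k$ take values in a Euclidean space, be bounded for $t\le0$, and satisfy for $t\ge0$*

$$\dot Y_k=\sum_jb_{kj}(X_j-Y_k)+e_k,\qquad |e_k(t)|\le e(t),$$

*where $X_j(t)$ lies in the convex hull of $Y_j([t-L,t])$. Let $W(t)$ be the diameter of $\bigcup_kY_k([t-L,t])$, and let $t\ge s\ge0$.*

*(a) We have $W(t)\le W(s)+2\int_s^te$.*

*(b) If $L<\infty$ and $(b_{kj})$ is uniformly connected, then*

$$W(t)\le Ce^{-\lambda(t-s)}W(s)+C\int_s^te^{-\lambda(t-\tau)}e(\tau)\,d\tau,$$

*where $C,\lambda>0$ depend only on $N,\Gamma,T,\delta,L$.*

*(c) If moreover $L=0$ and $e\le KW^2$, then $W(t)\le Ce^{-\lambda(t-s)/2}W(s)$ whenever $C^2KW(s)<\lambda/2$.*

Examples in [13] show that particular static couplings of linear oscillators fail on switching digraphs. For steered particles, every differentiable static coupling fails.

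**Theorem 2.** *Let $N\ge3$ and let the weights take values in $\{0,1\}$. Suppose that $u_k$ is a $C^1$ function of the relative configurations of the current neighbors of $k$. The function may depend on $k$ and on the labels of these neighbors. Suppose that $u_k=u_0$ whenever $k$ and its neighbors have the same axis, and in particular when $k$ has no neighbor. Then there is a periodic, piecewise constant, uniformly connected graph for which $E$ is not exponentially stable.*

The assumption on $u_0$ says that each point of $E$ is a relative equilibrium whatever the graph.

The second obstruction is a symmetry argument familiar from anonymous networks [14].

**Proposition 2.** *Let $N\ge4$. Suppose that all particles use the same deterministic $SE(3)$-invariant controller, with unique solutions and without labels. Memory and communication are allowed. Then there are a fixed graph with a root and an initial state for which $D(t)\ge1$ for all $t$.*

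## 6 Stabilization in the presence of directed, time-varying sensing

Choose a gain $\kappa\in(0,1]$ and let each particle normalize its weights:

$$b_{kj}=\frac{\kappa\,a_{kj}}{1+\sum_la_{kl}} .$$

Then $\sum_jb_{kj}\le\kappa$, and $(b_{kj})$ is uniformly connected whenever $(a_{kj})$ is.

### 6.1 Agreement on a direction and parallel formations

Particle $k$ stores a unit vector $p_k$, its *pole*, with an arbitrary initial value. At the rings of a private Poisson clock of rate one, it redraws $p_k$ uniformly on the sphere. All clocks and draws are independent. Between rings $p_k$ is constant in space.

No external reference is needed for this. A draw that is uniform in the body frame is uniform in space, and the body coordinates of the pole obey $\frac d{dt}R_k^Tp_k=-u_k\times R_k^Tp_k$.

For a parameter $\eta\in[0,1]$, set

$$\nu_k=\sum_jb_{kj}f(n_k,n_j,p_k),\qquad f(n,m,p)=\Pi_n\Big(\max\{\eta,|n-p|^2\}\,m-|m-n|^2p\Big).\tag{7}$$

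If all poles coincide and the term $\eta$ is inactive, (7) is Euclidean averaging in the stereographic chart from the common pole. Near consensus, whatever the poles, it is averaging up to a quadratic error.

**Theorem 3.** *Let the graph be uniformly connected and let $0\le\eta\le1/N$. There are $C,\lambda,d_0>0$ such that the system $\dot n_k=\nu_k$ given by (7) has the following properties.*

*(i) From every initial state, with probability one, (4) holds for some finite $\varepsilon$.*

*(ii) For $0<\epsilon\le d_0$, (4) holds with $\varepsilon=C\epsilon$ with probability at least $1-D(0)/\epsilon$.*

*(iii) If $\eta>0$ and $D(0)\le d_0$, then (4) holds with $\varepsilon=CD(0)$ for every realization of the poles.*

Taking $n_k=x_k$ and $u_k^a=x_k\times\nu_k$, Theorem 3 stabilizes parallel formations. This gives a global, communication-free version of [1, Theorem 6].

### 6.2 Circular and helical formations

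Particle $k$ also stores a complex number $\zeta_k$, the displacement that it intends to give to its axis. It evolves by

$$\dot\zeta_k=-i\omega_k\zeta_k-v_k+\sum_jb_{kj}(d_{kj}-\zeta_k).\tag{8}$$

The input $v_k$ is generated in consecutive *cycles*, the first of which starts at $t=0$. At the start of a cycle the particle writes $\zeta_k=\ell e^{i\varphi}$ with $\ell\ge0$ and $\varphi\in[0,2\pi)$, taking $\varphi=0$ if $\ell=0$. It then applies, in this order,

$$v_k=0\ \text{ for a time }\frac\varphi\Omega,\qquad v_k=\beta\ \text{ for a time }\frac\ell\beta,\qquad v_k=0\ \text{ for a time }\frac{2\pi-\varphi}\Omega .\tag{9}$$

In the middle part $\omega_k=0$. So, apart from $\nu_k$, a cycle is one revolution with one straight segment inserted. Cycles last at least $2\pi/\Omega$, and different particles need not be synchronized.

**Proposition 3.** *Let the graph be uniformly connected, let $v_k$ be given by (8) and (9), and suppose that (4) holds. Then the solution converges exponentially to a formation, and*

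$$\Delta^+(t)\le Ce^{-\lambda't}\big(\varepsilon+\Delta^+(0)\big).$$

*For a given graph and given $\lambda$, the constants $C,\lambda'>0$ are uniform when $\varepsilon$, $\Delta^+(0)$ and the $|c_j(0)-c_k(0)|$ are bounded.*

We can now state the main result.

**Theorem 4.** *Fix $\rho>0$, $\alpha\in(-1,1)$, $\kappa\in(0,1]$ and $0\le\eta\le1/N$. Consider model (1) with the law (2), (7), (8), (9), which is communication-free, $SE(3)$-invariant and the same for all particles. Solutions exist for all $t\ge0$ and satisfy $|u_k|^2\le\Omega^2+64\kappa^2$. For every uniformly connected graph:*

*(i) From every initial state, with probability one, the solution converges exponentially to a formation of radius $\rho$ and pitch $\alpha/\Omega$.*

*(ii) The set $E$ is stable in probability.*

*(iii) If $\eta>0$, the set $E$ is exponentially stable for every realization of the poles, with constants independent of the realization.*

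**Remark 1.** With $\eta=0$ the law uses no information about the group or the graph. For (iii), an upper bound on $N$ is enough.

### 6.3 A deterministic law with one broadcast number

Suppose that particle $k$ may broadcast a number $\mu_k>0$. Replace (7) by

$$\nu_k=\sum_jb_{kj}\frac{\mu_j}{\mu_k}\Pi_{n_k}n_j,\qquad \dot\mu_k=\sum_jb_{kj}\big(\mu_j\langle n_j,n_k\rangle-\mu_k\big).\tag{10}$$

This is linear consensus written in polar coordinates, a device taken from [15].

**Theorem 5.** *Consider (1) with the law (2), (8), (9), (10) and a uniformly connected graph. For almost every initial state, the solution exists for all $t\ge0$ and converges exponentially to a formation. The set $E$ is exponentially stable, uniformly for $\mu_k(0)$ in compact subsets of $(0,\infty)$.*

## 7 Discussion on possible applications

The laws above are intended for settings, such as underwater sampling, where messages are expensive. They use the same relative measurements as [1]. The memory in Theorem 4 consists of a unit vector, a complex number and the timers, whatever the size of the group.

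Three limitations should be kept in mind. First, the proof of Theorem 3 waits for the poles to nearly coincide, so its bound on the transient is far too large for practical use. Near $E$, with $\eta>0$, no such waiting is involved. Second, the straight segments shrink exponentially but need not disappear, so $u_k-u_0$ tends to zero in the integral sense only. Third, as in [1], collisions are ignored, and the phases and axial offsets along the common cylinder are left free.

## 8 Conclusions

Steered particles can reach a parallel, circular or helical formation from any initial state by sensing alone, under the connectivity hypothesis of Euclidean consensus. For circular and helical formations, static feedback is enough on fixed undirected graphs, but no $C^1$ static feedback is enough on switching directed ones. We do not know whether a smooth, deterministic, communication-free law with memory can be almost globally stabilizing for all uniformly connected graphs. Prescribing the phases and axial offsets in this generality is also left open.

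## Appendix

The letter $C$ denotes constants that may change from line to line.

### A Proof of Proposition 1

By (4), the $n_k$ have a common limit $n_\infty$. Let $Q_k(t)\in SO(3)$ solve $\dot Q_k=\widehat{(n_k\times\nu_k)}\,Q_k$ with $Q_k(\infty)=I$. It exists because $\nu_k$ is integrable, and $\|Q_k-I\|\le(\varepsilon/\lambda)e^{-\lambda t}$.

By (2), $Q_k^Tn_k\equiv n_\infty$, and $Q_k^TR_k$ rotates about $n_\infty$ at the rate $\omega_k$. Write $\Pi=\Pi_{n_\infty}$, and identify $n_\infty^\perp$ with $\mathbb C$ so that $w\mapsto n_\infty\times w$ is multiplication by $i$. Then $Q_k^Ts_k=e^{i\theta_k}$ and $Q_k^Ty_k=ie^{i\theta_k}$, with $\dot\theta_k=\omega_k$.

By (3), the function $h_k=\Pi\dot c_k-v_ke^{i\theta_k}$ satisfies $|h_k|\le C\varepsilon e^{-\lambda t}$. Put $X_k=\Pi c_k+\int_t^\infty h_k$, so that $\dot X_k=v_ke^{i\theta_k}$. We have

$$d_{kj}=e^{-i\theta_k}\,\Pi Q_k^T(c_j-c_k),\qquad |c_j-c_k|\le|c_j(0)-c_k(0)|+4\rho+2t,$$

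the inequality because the speeds equal one. This gives (5).

Under the final hypotheses, (2) and (3) show that $\theta_k-\Omega t$ and $c_k-\alpha t\,n_\infty$ converge exponentially. The limits of the latter have the same projection under $\Pi$. Since $Q_k\to I$ exponentially and $r_k=c_k-\rho y_k$, these limits define the required $\bar g\in E$. ∎

### B Proof of Theorem 1

We use the main theorem of [6]: on a connected undirected graph with constant symmetric weights, the system $\dot n_k=\sum_ja_{kj}\Pi_{n_k}n_j$ on $(S^2)^N$ reaches consensus from almost every initial condition.

Since

$$\Pi_nm=(m-n)+\tfrac12|m-n|^2n,\tag{11}$$

Lemma 1(c) applies to the directions. So (4) holds for almost every initial state, and it holds with $\varepsilon=CD(0)$ when $D(0)$ is small.

With the variables of Proposition 1, set

$$V=\tfrac12\sum_{j<k}a_{kj}|X_j-X_k|^2,\qquad G_k=\sum_ja_{kj}(X_j-X_k),\qquad \gamma_k=\operatorname{Re}(e^{-i\theta_k}G_k).$$

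Then $v_k=\frac\beta2\tanh(\gamma_k+e_k)$ with $|e_k|\le C\varepsilon e^{-\lambda t/2}$. Using $x\tanh x\ge\tanh^2x$,

$$\dot V=-\sum_kv_k\gamma_k\le-\frac2\beta\sum_kv_k^2+\sum_kv_ke_k\le-\frac1\beta\sum_kv_k^2+\frac\beta4\sum_ke_k^2 .\tag{12}$$

Hence $V$ and the $\gamma_k$ are bounded, and so $|\gamma_k|\le C|v_k|+|e_k|$.

Let $I=[t,t+4\pi/\Omega]$. Since $\Omega/2\le\dot\theta_k\le3\Omega/2$, the angle $\theta_k$ makes a full turn during $I$. Therefore

$$\int_I\big(\operatorname{Re}\,e^{-i\theta_k(\tau)}G_k(t)\big)^2d\tau\ge\frac{2\pi}{3\Omega}|G_k(t)|^2 .$$

Also $|G_k(\tau)-G_k(t)|^2\le C\int_I\sum_jv_j^2$ for $\tau\in I$. The graph is connected, so

$$V(t)\le C\sum_k|G_k(t)|^2\le C\int_I\sum_k(v_k^2+e_k^2).$$

With (12), this gives $V(t+4\pi/\Omega)\le(1-c)V(t)+C\int_I\sum_ke_k^2$ for some $c>0$. Thus $V(t)\le Ce^{-\lambda't}(V(0)+\varepsilon^2)$, and the $v_k$ also decay exponentially. Proposition 1 yields both claims. ∎

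### C Proof of Lemma 1

A diameter is the supremum of the diameters of one-dimensional projections, so we may assume that the $Y_k$ are scalar. Let $M$ and $m$ be the supremum and infimum of all the $Y_k$ on $[s-L,s]$. Put

$$U_k^+=M+\int_s^te-Y_k,\qquad U_k^-=Y_k-m+\int_s^te,$$

with the integrals read as zero for $t\le s$. For either sign and $t\ge s$,

$$\dot U_k^\pm\ge\sum_jb_{kj}\Big(\inf_{[t-L,t]}U_j^\pm-U_k^\pm\Big).\tag{13}$$

(a) Fix a sign, and let $G\ge0$ be the least number such that all $U_k^\pm\ge-G$ on $[s-L,t_1]$. By (13), $U_k^\pm+G\ge e^{-\Gamma(t_1-s)}G$ on $[s,t_1]$. This forces $G=0$, which gives (a).

(b) Let $h=L+T$, $H=Nh$ and $q=\min\{1,\delta\}e^{-\Gamma H}$. For $0\le l<N$, let $S_l^\pm$ be the set of $k$ such that $U_k^\pm\ge q^{l+1}W(s)/2$ on $[s+lh,s+H]$. These sets increase with $l$.

We have $U_k^+(s)+U_k^-(s)=W(s)$ and $\dot U_k^\pm\ge-\Gamma U_k^\pm$. So every $k$ belongs to $S_0^+\cup S_0^-$.

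Suppose that $j\in S_l^\pm$ and that $j\to k$ is an arc for the interval $[s+lh+L,\,s+(l+1)h]$. Integrating (13) shows that $k\in S_{l+1}^\pm$. The root for this interval lies in $S_l^+$ or $S_l^-$. That set therefore gains an element, unless it already contains all nodes.

It follows that $S_{N-1}^+$ or $S_{N-1}^-$ contains all nodes. Hence

$$W(s+H)\le(1-q^N/2)\,W(s)+2\int_s^{s+H}e .$$

Iterating, and using (a) on the last partial interval, gives (b).

(c) As long as $CKW\le\lambda/2$, (b) and Gronwall's inequality give the stated bound. The bound in turn keeps $CKW<\lambda/2$. ∎

### D Proof of Theorem 2

Suppose that $E$ is exponentially stable for every graph of the stated kind.

*Linearization.* Fix a motion in $E$, and use its axis as the vertical coordinate axis. For a nearby particle, let $m_k\in\mathbb C$ be the horizontal part of $n_k$. Let $\chi_k\in\mathbb C$ be the point where its axis meets the plane at height $\alpha t$. Multiply both by $e^{-i\Omega t}$, and express $\nu_k$ in the same rotating coordinates. To first order, (3) gives

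$$\dot m_k=-i\Omega m_k+\nu_k,\qquad \dot\chi_k=-i\Omega\chi_k+\alpha m_k+\sigma_kv_k-h_k\nu_k .$$

The constants $\sigma_k\in\mathbb C$ and $h_k\in\mathbb R$ record the phase and height of particle $k$ in the reference motion.

Put $\psi_k=(m_k,\chi_k)\in\mathbb R^4$. Let $J$ be multiplication by $i$, let $S(m,\chi)=(0,m)$, and let $F=-\Omega J+\alpha S$.

Suppose that $k$ senses only $j$. The feedback $(\nu_k,v_k)$ vanishes when the two axes coincide, and it is invariant under the reference screw motion. So its linearization is a constant linear function of $\psi_j-\psi_k$, and

$$\dot\psi_k=F\psi_k+A_{kj}(\psi_j-\psi_k),\qquad \operatorname{rank}A_{kj}\le3 .$$

A particle without neighbors obeys $\dot\psi_k=F\psi_k$.

Differentiating the stability estimate with respect to the initial state shows that all differences $\psi_j-\psi_k$ decay exponentially, for each admissible graph. In particular, let $j$ sense nobody, let $k$ sense $j$ with a nonzero periodic weight $a(t)$, and let the others sense $j$ constantly. Then

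$$\dot\psi=\big(F-a(t)A_{kj}\big)\psi\quad\text{is exponentially stable.}\tag{14}$$

*Step 1: a common invariant subspace.* We find a subspace $\mathcal V$ of dimension $2d$, with $d\in\{1,2\}$, that is invariant under $J$ and all the $A_{kj}$. On it, $F=-\Omega J$ and every $A_{kj}$ is singular. If $\alpha=0$, take $\mathcal V=\mathbb R^4$.

If $\alpha\ne0$, let $P=e^{h(F-A_{kj})}$ with $h>0$, and let $B$ be the $2\times2$ block of $P$ that maps $\chi$ to $m$. By (14), the matrix

$$e^{\tau F}P=e^{-\tau\Omega J}(I+\alpha\tau S)P$$

has spectral radius less than one for every $\tau\ge0$. So its trace and the trace of its square are bounded.

Let $\tau\to\infty$ with $\Omega\tau$ fixed modulo $2\pi$. The leading coefficients in $\tau$ must vanish, so $\operatorname{tr}(OB)=\operatorname{tr}\big((OB)^2\big)=0$ for every planar rotation $O$. Thus $B$ is symmetric, traceless and nilpotent, that is, $B=0$.

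Differentiating at $h=0$ shows that the linearized input $\nu_k$ does not depend on $\chi_j-\chi_k$. Therefore $\mathcal V=\{m=0\}$ is invariant. Only the scalar input $v_k$ acts on it, so $A_{kj}$ has rank at most one there.

From now on we work on $\mathcal V$ and write $A=A_{32}$.

*Step 2: a shuttle.* Let $\mathcal S$ be the semigroup of transition matrices of $\dot\psi=-(\Omega J+a(t)A)\psi$, for piecewise constant $a(t)\in\{0,1\}$, over durations that are multiples of $2\pi/\Omega$. Take $\Phi\in\mathcal S$ and a multiple $\Lambda$ of $2\pi/\Omega$.

Let particle 1 sense nobody, and let particles $4,\dots,N$ sense particle 1. Repeat the following three stages periodically, with no other links.

1. Particle 3 senses particle 1 for a time $\Lambda$.
2. Particle 3 senses particle 2 with the pattern that produces $\Phi$.
3. Particle 2 senses particle 3 for a time $\Lambda$.

This graph is uniformly connected. Take $\psi_1=0$. By (14), as $\Lambda\to\infty$ the three stages act in the limit as

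$$(\psi_2,\psi_3)\mapsto(\psi_2,0)\mapsto\big(\psi_2,(I-\Phi)\psi_2\big)\mapsto\big((I-\Phi)\psi_2,(I-\Phi)\psi_2\big).$$

Hence $I-\Phi$ has spectral radius at most one. By continuity the same holds for all $\Phi$ in the closure $\overline{\mathcal S}$.

Apply this to the powers of $\Phi$. Each eigenvalue $z$ satisfies $|1-z^l|\le1$, so $\operatorname{Re}z^l\ge0$ for all $l\ge1$. Therefore every element of $\overline{\mathcal S}$ has real nonnegative eigenvalues.

*Step 3: a contradiction.* Fix $w>0$ and a large integer $l$. Apply $a=1$ for a time $h=2\pi/(wl)$. Then apply $a=0$ until the total elapsed time $\tau$ satisfies $\Omega\tau\equiv2\pi/l \pmod{2\pi}$. The transition matrix is $I-h(A+wJ)+O(h^2)$, and its $l$-th power belongs to $\mathcal S$. Letting $l\to\infty$,

$$\exp\Big(-\frac{2\pi}w(A+wJ)\Big)\in\overline{\mathcal S}.$$

So the imaginary part of each eigenvalue of $A+wJ$ lies in $w\mathbb Z$. For large $w$ these eigenvalues are $\pm iw+o(w)$. They are therefore exactly $\mu_r(w)\pm iw$, for $r=1,\dots,d$, with $\mu_r(w)$ real. Since $J$ is skew, $|\mu_r(w)|\le\|A\|$.

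Taking traces of $A+wJ$ and of its square gives

$$\sum_r\mu_r=\tfrac12\operatorname{tr}A,\qquad \sum_r\mu_r^2=\tfrac12\operatorname{tr}A^2+w\operatorname{tr}(AJ).$$

Boundedness forces $\operatorname{tr}(AJ)=0$. As $d\le2$, the $\mu_r$ are then independent of $w$. The identity

$$\det(zI-A-wJ)=\prod_r\big((z-\mu_r)^2+w^2\big)$$

holds for all large $w$, and so for all $w$. At $w=0$, the singularity of $A$ shows that some $\mu_r$ is zero. At $w=\Omega$, it follows that $A+\Omega J$ has the eigenvalue $i\Omega$. This contradicts (14) with $a\equiv1$. ∎

### E Proof of Proposition 2

Index four particles by the four diagonal matrices $O\in SO(3)$, and let them sense exactly one another. Let all remaining particles sense one of these four.

Start the four at $(OR,Or)$ for some $(R,r)$, with equal controller states in body coordinates. By invariance and uniqueness, this symmetry persists. So $n_O(t)=On_I(t)$, and these four unit vectors sum to zero. Hence $D(t)\ge1$. ∎

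### F Proof of Theorem 3

*Step 1: bounds valid for all poles.* Write $d=|m-n|$ and $w=\max\{\eta,|n-p|^2\}\le4$. From (7) and (11), for unit vectors $n,m,p,p'$,

$$|f|\le\min\{8,6d\},\qquad |f-w(m-n)|\le3d^2,\qquad |f(n,m,p)-f(n,m,p')|\le6d\,|p-p'| .\tag{15}$$

Moreover $f$ is Lipschitz in $(n,m)$, uniformly in $p$. It follows that $|\nu_k|\le6D$ and $D(t)\le e^{12(t-s)}D(s)$.

By the second bound in (15), the directions satisfy Lemma 1 with $L=0$ and $e=3D^2$. The weights are $b_{kj}\max\{\eta,|n_k-p_k|^2\}$. If $\eta>0$ they are uniformly connected, with constants independent of the poles, and Lemma 1(c) proves (iii).

For any $\eta\ge0$ and $H>0$, Lemma 1(a) gives

$$D(s+H)\le D(s)+KD(s)^2,\qquad K=6He^{24H}.\tag{16}$$

*Step 2: a common pole.* Fix a time $s$. Each cap $\{p:|p-n_k(s)|^2\le1/N\}$ covers a fraction $1/(4N)$ of the sphere. Choose a point $p$ outside all of them, for instance the first such point in a fixed dense sequence. Let $n_k^*$ be the solution that starts from $n_k(s)$ at time $s$ with all poles equal to $p$.

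Consider the inversion $Z(n)=(n-p)/|n-p|^2$, whose restriction to the sphere is a stereographic projection. Put $A=n-p$ and $B=m-p$. The vector

$$|A|^2(m-n)+|m-n|^2(n-p)=|A|^2B+\big(|B|^2-2\langle A,B\rangle\big)A$$

is orthogonal to $n$. So it equals $f(n,m,p)$ when $|A|^2\ge\eta$. Applying the differential $dZ_n=|A|^{-2}\big(I-2AA^T/|A|^2\big)$ to it gives

$$dZ_n\,f(n,m,p)=B-\frac{|B|^2}{|A|^2}A=|m-p|^2\big(Z(m)-Z(n)\big).$$

Hence, while all $|n_k^*-p|^2>1/N$, the points $Z_k=Z(n_k^*)$ satisfy

$$\dot Z_k=\sum_jb_{kj}\,|n_j^*-p|^2\,(Z_j-Z_k).$$

Under this equation $\max_k|Z_k|=\max_k|n_k^*-p|^{-1}$ does not increase. So the inequalities $|n_k^*-p|^2>1/N$ persist for all $t\ge s$, and the weights lie between $b_{kj}/N$ and $4b_{kj}$. Moreover

$$|Z_j-Z_k|=\frac{|n_j^*-n_k^*|}{|n_j^*-p|\,|n_k^*-p|}\in\Big[\tfrac14|n_j^*-n_k^*|,\;N|n_j^*-n_k^*|\Big].$$

By Lemma 1(b) there is $H\ge1$, independent of $s$ and of the state, such that

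$$\max_{j,k}|n_j^*(s+H)-n_k^*(s+H)|\le D(s)/4 .$$

*Step 3: nearly common poles.* Let $\sigma\in(0,1)$. Consider the event that each clock rings exactly once in $(s,s+H]$, that it does so by time $s+\sigma$, and that the new pole is within $\sigma$ of $p$. Given the past $\mathcal F_s$, this event has probability

$$\pi_0=\big(\sigma^3e^{-H}/4\big)^N .$$

On it, $\int_s^{s+H}|p_k-p|\le(2+H)\sigma$. The last bound in (15) and Gronwall's inequality give

$$|n_k(s+H)-n_k^*(s+H)|\le C\sigma D(s),$$

with $C$ depending only on $H$. Fix $\sigma$ so that $C\sigma\le1/8$. Then, from every state,

$$\mathbb P\big(D(s+H)\le D(s)/2\mid\mathcal F_s\big)\ge\pi_0 .\tag{17}$$

*Step 4: almost sure convergence.* Put $D_m=D(mH)$, $d_0=\pi_0/(4K)$ and $\vartheta=1-\pi_0/4$. When $D_m\le d_0$, (16) and (17) give

$$\mathbb E[D_{m+1}\mid\mathcal F_{mH}]\le\Big(\frac{\pi_0}2+(1-\pi_0)\Big(1+\frac{\pi_0}4\Big)\Big)D_m\le\vartheta D_m .$$

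So for any $m_0$, the sequence $\vartheta^{-(m-m_0)}D_m$, $m\ge m_0$, stopped when $D_m$ first exceeds $d_0$, is a nonnegative supermartingale. The maximal inequality gives, for $0<\epsilon\le d_0$,

$$\mathbb P\big(D_m\le\epsilon\,\vartheta^{m-m_0}\text{ for all }m\ge m_0\mid\mathcal F_{m_0H}\big)\ge1-D_{m_0}/\epsilon .\tag{18}$$

Taking $m_0=0$, and using Step 1 between the times $mH$, proves (ii).

Finally, choose $l$ with $2^{1-l}\le d_0/2$. Since $D\le2$, (17) shows that $D_{m+l}\le d_0/2$ with conditional probability at least $\pi_0^l$ given $\mathcal F_{mH}$. By (18), the event $\mathcal A=\{\sup_m\vartheta^{-m}D_m<\infty\}$ satisfies

$$\mathbb P(\mathcal A\mid\mathcal F_{mH})\ge\pi_0^l/2\qquad\text{for every }m.$$

By Lévy's zero–one law, these conditional probabilities converge almost surely to the indicator of $\mathcal A$. Hence $\mathbb P(\mathcal A)=1$, which proves (i). ∎

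### G Proof of Proposition 3

With the variables of Proposition 1, set $Y_k=X_k+e^{i\theta_k}\zeta_k$. By (5) and (8),

$$\dot Y_k=\sum_jb_{kj}(X_j-Y_k)+e_k,\qquad |e_k|\le C\varepsilon e^{-\lambda t/2}.$$

Extend $Y_k$ to $t<0$ by the constant $X_k(0)$.

Consider a cycle $[t_l,t_{l+1}]$ of particle $k$, with $\zeta_k(t_l)=\ell e^{i\varphi}$. By (9), $X_k$ moves only during the middle part. There $\theta_k$ is constant and equals $\theta_k(t_l)+\varphi$. The total displacement is

$$\ell e^{i(\theta_k(t_l)+\varphi)}=Y_k(t_l)-X_k(t_l).$$

Thus $X_k$ travels along the segment from $X_k(t_l)$ to $Y_k(t_l)$, and reaches its end. Consequently $X_k(t)$ is always a convex combination of the values of $Y_k$ at the starts of the current and previous cycles. During the first cycle, the latter value is replaced by $X_k(0)$.

Apply Lemma 1(a) with $L=\infty$. It gives, for all $t$,

$$|\zeta_k|=|Y_k-X_k|\le W_\infty:=C\big(\varepsilon+\Delta^+(0)\big).$$

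So no cycle lasts longer than $2\pi/\Omega+W_\infty/\beta$.

Now apply Lemma 1(b), with $L$ equal to twice an upper bound for this duration. It gives $W(t)\le Ce^{-\lambda't}(\varepsilon+\Delta^+(0))$. Both $|\zeta_k|$ and $|X_j-X_k|$ are at most $W$, so (4) and (5) yield the stated estimate.

The integral of $|v_k|$ over a cycle is $|\zeta_k(t_l)|$, and cycle lengths are bounded above and below. Hence $\int_t^\infty|v_k|$ decays exponentially, and Proposition 1 completes the proof. ∎

### H Proof of Theorem 4

We have $\omega_k\in\{0,\Omega\}$, and $|\nu_k|\le8\kappa$ by (15). This gives the bound on $|u_k|^2=\omega_k^2+|\nu_k|^2$. Equation (8) is linear in $\zeta_k$ with locally bounded coefficients, and neither the cycles nor, almost surely, the rings accumulate. So solutions exist for all time.

By (3), the directions evolve independently of $v_k$ and $\zeta_k$, so Theorem 3 applies to them. Parts (i) and (iii) follow from the corresponding parts of Theorem 3 together with Proposition 3.

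For (ii), Theorem 3(ii) and Proposition 3 give $\sup_t\Delta^+(t)\le C(\epsilon+\Delta^+(0))$ with probability at least $1-\Delta^+(0)/\epsilon$. Take $\epsilon=\Delta^+(0)^{1/2}$. ∎

### I Proof of Theorem 5

By (10), the vectors $w_k=\mu_kn_k$ satisfy $\dot w_k=\sum_jb_{kj}(w_j-w_k)$. By Lemma 1(b), the solutions of this linear system converge exponentially to a common limit $w_\infty$.

Adding a vector $c$ to all initial values adds $c$ to the solution. The vectors $c$ for which $w_\infty+c$ or some $w_k(t)+c$ vanishes form a point and finitely many Lipschitz curves. This is a null set in $\mathbb R^3$. By Fubini's theorem, $\inf_{k,t}\mu_k(t)>0$ for almost every initial state. Since $|\nu_k|\le|\dot w_k|/\mu_k$, condition (4) then holds, and Proposition 3 gives convergence.

If $D(0)\le1$, then $\langle w_k(0),n_1(0)\rangle\ge\mu_k(0)/2$ for all $k$. The convex hull of the $w_k$ does not expand, so

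$$\tfrac12\min_j\mu_j(0)\le\mu_k(t)\le\max_j\mu_j(0).$$

The weights $b_{kj}\mu_j/\mu_k$ are therefore bounded and uniformly connected. By (11) and Lemma 1(c), condition (4) holds with $\varepsilon=CD(0)$ when $D(0)$ is small. Proposition 3 then gives exponential stability. ∎

## References

[1] L. Scardovi, N. Leonard and R. Sepulchre, "Stabilization of three-dimensional collective motion," *Communications in Information and Systems*, vol. 8, no. 4, pp. 473–500, 2008. Statement numbers refer to arXiv:0806.3442.

[2] E. W. Justh and P. S. Krishnaprasad, "Natural frames and interacting particles in three dimensions," *Proc. 44th IEEE Conference on Decision and Control*, 2005, pp. 2841–2846.

[3] R. Sepulchre, D. Paley and N. Leonard, "Stabilization of planar collective motion: All-to-all communication," *IEEE Trans. Automatic Control*, vol. 52, no. 5, pp. 811–824, 2007.

[4] R. Sepulchre, D. Paley and N. Leonard, "Stabilization of planar collective motion with limited communication," *IEEE Trans. Automatic Control*, vol. 53, no. 3, pp. 706–719, 2008.

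[5] A. Sarlette, S. Bonnabel and R. Sepulchre, "Coordinated motion design on Lie groups," *IEEE Trans. Automatic Control*, vol. 55, 2010. arXiv:0807.4416.

[6] J. Markdahl, J. Thunberg and J. Gonçalves, "Almost global consensus on the $n$-sphere," *IEEE Trans. Automatic Control*, vol. 63, 2018. arXiv:1609.04885.

[7] G. Sidorenko and J. Thunberg, "Attracting rotations obstruct almost-global consensus on spheres over strongly connected graphs," arXiv:2610.28341, 2026.

[8] A. Sarlette, S. E. Tuna, V. Blondel and R. Sepulchre, "Global synchronization on the circle," *Proc. 17th IFAC World Congress*, 2008.

[9] A. Sarlette and R. Sepulchre, "Synchronization on the circle," arXiv:0901.2408, 2009.

[10] L. E. Dubins, "On curves of minimal length with a constraint on average curvature, and with prescribed initial and terminal positions and tangents," *American Journal of Mathematics*, vol. 79, pp. 497–516, 1957.

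[11] L. Moreau, "Stability of continuous-time distributed consensus algorithms," *Proc. 43rd IEEE Conference on Decision and Control*, 2004, pp. 3998–4003.

[12] J. N. Tsitsiklis, D. P. Bertsekas and M. Athans, "Distributed asynchronous deterministic and stochastic gradient optimization algorithms," *IEEE Trans. Automatic Control*, vol. 31, pp. 803–812, 1986.

[13] L. Scardovi and R. Sepulchre, "Synchronization in networks of identical linear systems," *Automatica*, vol. 45, 2009. arXiv:0805.3456.

[14] D. Angluin, "Local and global properties in networks of processors," *Proc. 12th ACM Symposium on Theory of Computing*, 1980, pp. 82–93.

[15] J. Thunberg, J. Markdahl and J. Gonçalves, "Dynamic controllers for column synchronization of rotation matrices: A QR-factorization approach," *Automatica*, vol. 93, 2018.
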